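\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\SQGM}{SQGM}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\id}{\mathrm{id}}

\title[Compatibility via crossingless diagrams]{Compatibility of quantum trace and UV-IR maps via crossingless diagrams}
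\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Panitch and Park that the 3d quantum trace map is compatible with the quantum UV-IR map, naturally under Pachner moves.
Every link can be embedded in the spine dual to an ideal triangulation, and for such a link the two maps are sums over the same states.
The map that relates them splits a link in the branched double cover into its odd and even parts, and it matches the two sums term by term.
The same argument proves the conjecture of Neitzke and Yan for surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ideal triangulation gives two ways of abelianizing a skein module.
The \emph{quantum trace map}, constructed for surfaces in \cite{BW} and for 3-manifolds in \cite{PP1,GY1}, writes an $\slt$-skein as a Laurent polynomial in square roots of quantized shear or shape parameters.
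The \emph{quantum UV-IR map} of Neitzke and Yan \cite{NY}, extended to 3-manifolds in \cite{PP2,ELPS}, lifts a $\gl_2$-skein to a combination of $\gl_1$-skeins in a branched double cover.

Panitch and Park \cite{PP2} proved that the two maps are compatible.
Let $Y$ be an oriented 3-manifold with an ideal triangulation $\cT$, let $p:\tY\to Y$ be the associated branched double cover, and put $q=-A^2$.
Their theorem concerns the square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
\Sk^{\gl_2}_q(Y) \arrow[r,"F"] \arrow[d,"\pi"] & \Sk^{\gl_1}_q(\tY) \arrow[d,"\ev"]\\
\Sk^{\slt}_A(Y)\otimes \Sk^{\gl_1}_{-A}(Y) \arrow[r,"\Tr\otimes\id"] & \SQGM_{\cT}(Y)\otimes \Sk^{\gl_1}_{-A}(Y)
\end{tikzcd}
\end{equation}
in which three arrows are given and the fourth has to be found:
\begin{itemize}
\item $\Tr$ is the quantum trace map to the square-root quantum gluing module;
\item $F$ is the quantum UV-IR map;
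\item $\pi$ sends an oriented link $\vec L$ to $[L]\otimes[\vec L]$, forgetting the orientation in the first factor;
\item $\ev$ is the \emph{evaluation map}.
\end{itemize}

\begin{mainthm}[Compatibility theorem {\cite[Thm.~A]{PP2}}]\label{thm:A}
There is a linear map $\ev$ for which \eqref{eq:square} commutes.
The resulting squares are natural under 2-3 Pachner moves, in the sense of Theorem \ref{thm:pachner}.
\end{mainthm}

The proof in \cite{PP2} extends the whole square to stated skein modules.
For this it develops stated $\gl_2$- and $\gl_1$-theories, with splitting maps and sign-twisted products.
It then defines $\ev$ on each face suspension by generators and relations, and checks that the pieces glue.
Our proof replaces these steps by two observations.

The first is that \emph{crossings can be avoided}.
Three sheets meet along each edge of the spine dual to $\cT$, so one strand of any crossing can be moved into the third sheet.
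For a link embedded in the spine, $F$ has no exchange terms and $\Tr$ needs no $R$-matrices.
Both are sums over the same set of states, with the same powers of $q$.

The second is that \emph{$\ev$ is given by a global formula}.
With $\sigma$ the deck transformation, it is
\[
\ev[\tL]=\langle\tL\rangle\otimes[p\tL],
\]
where $\langle\tL\rangle$ is the class of the link $\tL\sqcup-\sigma\tL$ in the $\gl_1$-skein module with parameter $A^{1/2}$, written in shape parameters.
The $\gl_1$-relations hold because $A\cdot(-A)=q$, and the sign along the branch locus appears because $A^{-1}\cdot(-A)=-1$.

The other two main results of \cite{PP2} follow in a few lines.

\begin{mainthm}[Neitzke-Yan conjecture; see Theorem \ref{thm:NY}]\label{thm:B}
For a punctured surface, the odd part of the quantum UV-IR map is the Bonahon-Wong quantum trace.
\end{mainthm}

\begin{mainthm}\label{thm:C}
If the intersection pairing of $H_1(Y;\mathbb Z)$ with $H_2(Y;\mathbb Z)$ vanishes, then $\Tr[L]$ is the coefficient of $[\vec L]$ in $\ev F[\vec L]$, for any orientation $\vec L$ of $L$.
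\end{mainthm}

Both observations have precedents.
The removal of crossings is Dynnikov's three-page embedding of links \cite{Dyn}.
The splitting into odd and even parts was proposed for surfaces in \cite[Sec.~9]{NY}.
The odd homology of the double cover was related to the gluing equations by Dimofte and van der Veen \cite{DV}, and Korinman and Quesney \cite{KQ} realized the balanced Chekhov-Fock algebra as an equivariant abelian skein algebra.
Kim, L\^e and Son \cite{KLS} expressed the 2d quantum trace in terms of writhes.
The different constructions of the 3d quantum trace are compared in \cite{CK}.

We take definitions from \cite{PP2}, but none of its results.
The results we quote are the existence of $\Tr$ \cite{BW,Le,PP1}, the local invariance of $F$ away from the vertices of the spine \cite[Sec.~7]{NY}, and Przytycki's computation of $\gl_1$-skein modules \cite{Prz}.

\subsection*{Organization of the paper}
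Sections \ref{sec:trace} and \ref{sec:uvir} recall the two maps and write them as state sums.
Section \ref{sec:3d} constructs $\ev$ and proves Theorems \ref{thm:A} and \ref{thm:C}.
Section \ref{sec:2d} treats surfaces.
The statement of Theorem \ref{thm:A} presupposes that $\pi$, $F$ and the two Pachner maps are well defined.
For completeness this is checked in Appendix \ref{sec:app}.

\section{Quantum trace map}\label{sec:trace}

Throughout, $\cT$ carries a generalized angle structure, as the definition of $F$ requires.
The base ring $R$ is $\mathbb Z[A^{\pm1/2},q^{\pm1/2}]$ with $q^{\pm\theta/4\pi}$ adjoined for each dihedral angle $\theta$, and $(-A)^{1/2}$ means $q^{1/2}A^{-1/2}$.
Links are ribbons, possibly M\"obius bands.
In the Kauffman bracket skein module $\Sk^{\slt}_A(Y)$, a positive half-twist is the scalar $q^{1/2}A^{1/2}$.

\subsection{The dual spine}
The spine $P\subset Y$ dual to $\cT$ has a vertex at the barycenter of each tetrahedron, a \emph{binder} for each face, and a polygonal \emph{facet} for each edge.
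Let $B$ be the union of the binders.

The cone from the barycenter of a tetrahedron over one of its edges is an \emph{edge cone}, and the cone over an ideal vertex is a \emph{vertex cone}.
An edge cone $c$ meets $P$ in a \emph{spoke}, which runs from the center of a facet to one of its corners.
We use the letter $c$ for the cone, the spoke and the corner, and write $\theta_c$ for the dihedral angle.
Opposite edges have equal angles, and the angles add up to $\pi$ at each ideal vertex of a tetrahedron and to $2\pi$ around each edge.
The corner $c$ is given the interior angle $\pi-\theta_c$, bisected by the spoke.

\emph{Height} is the cone coordinate in a tetrahedron, increasing towards the barycenter.
We write $c,c',c''$ for the three edge cones of a face in counterclockwise order as seen from above.
Up to replacing cones by their opposites, this is also the counterclockwise order around an ideal vertex as seen from that vertex.

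The edge cones cut $Y$ into balls $Sf$, the \emph{face suspensions}, one for each face $f$.
Each meets $P$ in a book of three triangular \emph{pages}.
A page is bounded by the binder and two spokes $a,\bar a$, one at each end of the binder.

\subsection{The quantum gluing module}
Let $\Lambda$ be the lattice generated by the edge cones, with opposite cones identified and $c+c'+c''=0$.
It has a skew form $\omega$ with $\omega(c',c)=1$, for which different tetrahedra are orthogonal.
Let $Q$ be the quantum torus with basis $u^n$, $n\in\Lambda$, and product $u^mu^n=A^{\omega(m,n)/2}u^{m+n}$.
For an edge $e$, we also write $e\in\Lambda$ for the sum of the edge cones around it, and we let $E\subset \Lambda$ be the span of these vectors.
With $\hat z_c=q^{\theta_c/2\pi}u^c$, set
\begin{equation}\label{eq:sqgm}
\cG=Q\Big/\sum_e Q\,(u^e-1),\qquad
\SQGM_\cT(Y)=\cG\Big/\sum_c(\hat z_c^{2}+\hat z_{c'}^{-2}-1)\,\cG .
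\end{equation}
This is the module of \cite{PP2}, in the normalization $(\mathsf c_{\mathbb T},\mathsf c_{\mathbb B})=(q^{-1/2},1)$ fixed there.
Indeed, with brackets denoting Weyl ordering, the vertex relation $[\hat z\hat z'\hat z'']=q^{1/2}$ reads $u^{c+c'+c''}=1$, and the gluing relation $[\prod\hat z]=q$ reads $u^e=1$.

The module $\cG$ is graded by $\Lambda/E$, and each graded piece is spanned by a single monomial $u^n$.

\subsection{The 3d quantum trace}
Each $Sf$ has a quantum torus with one generator $u_a$ for each of its six spokes.
They satisfy $u_{a'}u_a=Au_au_{a'}$, and generators at opposite ends of the binder commute.
(The generators of \cite{PP1,PP2} are $q^{\theta_a/4\pi}u_a$.)
The product of the two generators on the two sides of an edge cone $c$ is identified with $u^c\in Q$.

To compute $\Tr[L]$, arrange that $L$ meets the edge cones only on the spokes, with its ribbon along them.
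Cut $L$ there, put a sign at each cut point, evaluate the tangle in each $Sf$, multiply, and sum over the signs.
By \cite{PP1}, this defines a linear map $\Sk^{\slt}_A(Y)\to\SQGM_\cT(Y)$.
We need the evaluation only for tangles embedded in the book and made of the following arcs, whose ends have signs $\mu,\nu$.
\begin{itemize}
\item[(U)] A \emph{returning arc} lies in a page and has both ends on one spoke, with $\mu$ at the higher end.
Its value is $\delta_{\mu,-\nu}\,q^{\mu/2}$.
\item[(B)] A \emph{biangle arc} lies in a page and joins $a$ to $\bar a$.
Its value is
\[\delta_{\mu,\nu}\,q^{\mu(\theta_a+\theta_{\bar a})/4\pi}\,(u_au_{\bar a})^\mu .\]
\item[(T)] A \emph{triangle arc} crosses the binder once, and has sign $\mu$ on $a$ and sign $\nu$ on $a'$.
Its value is $0$ if $(\mu,\nu)=(+,-)$, and otherwise it is
\[q^{-\mu(\pi-\theta_a)/4\pi-\nu(\pi-\theta_{a'})/4\pi}\,[u_a^\mu u_{a'}^\nu].\]
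\end{itemize}
The value of such a tangle is the product of the values of its arcs, with the triangle arcs first, in order of decreasing height, and the biangle arcs last.
These rules are the boundary skein relation and the bimodule property of the local trace in \cite[Secs.~3--5]{PP1}.
The elements $u_au_{\bar a}$ commute with each other, because the two ends of the binder see the pages in opposite cyclic orders.

\subsection{Flat links}
\begin{defn}
A link is \emph{flat} if its ribbon is embedded in $P$, away from the vertices and transverse to the binders.
A flat link is \emph{standard} if the spokes cut it into arcs of types (U), (B) and (T).
\end{defn}

\begin{lem}\label{lem:flat}
Up to half-twists, every link is isotopic to a flat link, which can be chosen to avoid a given binder with distinct endpoints.
Every flat link can be made standard by an isotopy within the facets.
\end{lem}

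\begin{proof}
Since $Y$ is a thickening of $P$, the link has a diagram on $P$ with crossings in the facets.
Drag a crossing along a path in its facet to a binder, pushing the strands in its way ahead of it into a second page.
This creates no new crossings.
The two pages form a plane, and the third page is attached on one side of it.
Turn the crossing so that the strand on that side runs along the binder, and lift this piece of the strand into the third page.
The crossing disappears.
When none is left, the framing differs from the flat one by half-twists.
To avoid a given binder, start from a generic diagram on the spine obtained by collapsing it, and use only the other binders.

For the last claim, first push every closed curve contained in a page across a spoke.
Then choose an end of each binder.
In each page, drag the strands leaving the binder along it, in nested fingers, until they cross the spoke at the chosen end.
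This only adds returning arcs to the neighboring page.
Afterwards every arc that meets a binder is a triangle arc.
\end{proof}

A \emph{state} of a flat link $L$ is a co-orientation, within its facet, of each component of $L\setminus B$.
Where $L$ meets a spoke or a binder, the state gives the sign $+$ if the co-orientation points upwards and $-$ otherwise.
We only allow states that never have the signs $(+,-)$ on pages $(a,a')$ where $L$ crosses a binder.
This condition is the same from either end of the binder.

Let $t(s)$ be the total turning number of a state $s$.
Here arcs meet the binders at right angles, and a circle co-oriented outwards has turning number $1$.
Explicitly, if an arc of $L\setminus B$ is co-oriented out of a region $\Delta$ of its facet, then by Gauss-Bonnet its turning number is
\begin{equation}\label{eq:turning}
\frac12-\frac1{2\pi}\sum_{c\in\Delta}\theta_c .
\end{equation}

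For standard $L$, let $X_f(L,s)$ be the value of $L\cap Sf$ with the signs given by $s$ and the displayed powers of $q$ omitted.
Put $X(L,s)=\prod_fX_f(L,s)\in Q$.

\begin{prop}\label{prop:trace}
If $L$ is standard, then $\Tr[L]=\sum_s q^{t(s)}X(L,s)$.
\end{prop}

\begin{proof}
A choice of signs contributes exactly when it comes from a state.
Draw $L$ perpendicular to the spokes.
A page has angles $(\pi-\theta_a)/2$ and $(\pi-\theta_{\bar a})/2$ at the binder, and $(\theta_a+\theta_{\bar a})/2$ at the center of the facet.
So in each of (U), (B) and (T), the exponent of $q$ is the turning number of the arc.
\end{proof}

\section{Quantum UV-IR map}\label{sec:uvir}

\subsection{$\gl_1$-skein modules}
The module $\Sk^{\gl_1}_\lambda(N)$ is spanned by oriented links in an oriented 3-manifold $N$.
A crossing of sign $\pm$ equals $\lambda^{\pm1}$ times its oriented smoothing, an unknot is $1$, and a positive half-twist is $\lambda^{1/2}$.
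It follows that saddle moves cost nothing, and that homologous links or tangles agree up to a power of $\lambda^{1/2}$.
For tangles in a ball this power is unique: it is the relative writhe.
For a surface, the skein algebra is the quantum torus of the first homology.
We also use the following.

\begin{thm}[{\cite[Thm.~2.3]{Prz}}]\label{thm:prz}
The module $\Sk^{\gl_1}_\lambda(N)$ is graded by $H_1(N;\mathbb Z)$.
If a class has zero intersection with $H_2(N;\mathbb Z)$, then its graded piece is free of rank one, generated by any link in that class.
\end{thm}

\subsection{The branched double cover}\label{sub:cover}
The cover $p:\tY\to Y$ is branched along $B$.
Over $Y\setminus P$ it has two sheets, labeled $1$ and $2$, which are interchanged across $P$.
A lift of a facet is thus the same as a normal direction $\ell$, pointing from sheet $1$ to sheet $2$.
Likewise a lift of an edge cone is a direction $\ell$ along its edge.

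A strand with velocity $\mathbf v$ crossing a lifted edge cone has \emph{sign} $+$ if $(\ell,\mathbf v,\text{up})$ is positively oriented, and $-$ otherwise.
The sign is preserved by $\tL\mapsto-\sigma\tL$.
For an oriented arc in a facet, choosing a lift is the same as choosing the co-orientation $\ell\times\mathbf v$, and the two notions of sign agree.

Let $M$ be $\tY$ with small neighborhoods of the barycenters removed.
It is a union of balls $\widetilde{Sf}$, and its boundary has one torus for each tetrahedron.
The level sets of height in $\widetilde{Sf}$ are hexagons.
Their sides lie on the lifts of $c,c',c'',c,c',c''$, in this order, and the sign of an outgoing strand alternates from side to side.
A \emph{diameter} is a horizontal segment through the branch point that joins two opposite lifted spokes.
The two diameters adjacent to an edge cone $c$ form a loop $\gamma_c$, which we orient to have sign $+$ at both of its crossings with $c$.

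By the alternation of signs, the direction of $\gamma_c$ in a hexagon is that of $\gamma_{c'}$ rotated counterclockwise by $2\pi/3$.
So $\gamma_{c'}$ passing over $\gamma_c$ is a positive crossing, while loops of opposite edge cones are disjoint.
The intersection numbers of the loops are therefore given by $\omega$.
As the intersection form of a torus is unimodular, $c\mapsto\gamma_c$ identifies $\Lambda$ with $H_1(\partial M)$.
Hence \emph{$Q$ is the $\gl_1$-skein algebra of $\partial M$ with parameter $A^{1/2}$}, where the left factor of a product is the higher one.

Let $\Sk^\circ$ be spanned by oriented links in $M$ that miss the branch locus.
We impose the $\gl_1$-relations with $\lambda=q$, and the \emph{sign relation}, which says that a small meridian of the branch locus equals $-1$.
Let $\hat\gamma_c$ be $\gamma_c$ pushed off the branch points within a boundary torus, and let $\hat\gamma_c^{-1}$ be its reverse.
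These loops act on $\Sk^\circ$ by insertion along $\partial M$.
The module $\Sk^{\gl_1}_q(\tY)$ is the quotient of $\Sk^\circ$ by the \emph{3-term relations}
\begin{equation}\label{eq:3term}
\bigl(q^{\theta_c/\pi}\hat\gamma_c+q^{-\theta_{c'}/\pi}\hat\gamma_{c'}^{-1}-1\bigr)\cdot[\tL]=0 .
\end{equation}

\subsection{The UV-IR map on flat links}
In $\Sk^{\gl_2}_q(Y)$, a positive crossing minus a negative one is $q-q^{-1}$ times the smoothing, an unknot is $q+q^{-1}$, and a positive half-twist is $q$.
Two further local relations of the $U_q(\gl_2)$ tangle invariant are imposed in \cite{PP2}; their form will not matter.

The map $F$ is defined from the diagram of a link on $P$, which is the leaf space of the WKB foliation.
It is a sum over lifts assembled from direct lifts, detours at the binders, and exchanges at the crossings.
The weight of a lift is $q$ to its turning number, times factors for the exchanges and for the half-twists of the diagram.

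A flat link $\vec L$, pushed slightly off $B$, has no crossings and no half-twists.
A lift is then a choice of $\ell$, or equivalently of a co-orientation, on each component of $L\setminus B$.
At a binder, the lift either stays on its sheet or takes a detour from sheet $1$ to sheet $2$.
A strand going from page $a$ to page $a'$ has the ideal vertex on its right, so sign $+$ means sheet $2$.
The forbidden passage from sheet $2$ to sheet $1$ is therefore the pattern $(+,-)$, and the same pattern is forbidden for the reversed strand.
So lifts correspond to states, and
\begin{equation}\label{eq:F}
F[\vec L]=\sum_s q^{t(s)}[\tL_s].
\end{equation}

Near a binder, $\tL_s$ is a horizontal arc in a hexagon, with vertical ribbon.
It joins two sides at distance one (a direct lift) or two (a detour), and goes the shorter way around the center.
In both cases it projects to an embedded horizontal arc, so
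\begin{equation}\label{eq:proj}
p\tL_s\text{ is isotopic to }\vec L\text{ in }Y.
\end{equation}

\section{Compatibility for 3-manifolds}\label{sec:3d}

\subsection{Odd links}
Let $\tL\subset M$ be a link that is embedded by $p$, as it is generically, and put
\[
\tL^{\odd}=\tL\sqcup-\sigma\tL .
\]
We regard this as an element of $\cO=\Sk^{\gl_1}_{A^{1/2}}(M)$, where links pass freely through the branch locus.
(Half-twists in $\cO$ require $A^{1/4}$. This root will drop out, since the M\"obius bands of $\tL^{\odd}$ come in pairs.)
By Section \ref{sub:cover}, $\cO$ is a left $Q$-module.
Define $j:Q\to\cO$ by $j(x)=x\cdot[\emptyset]$.

Suppose that $p\tL$ meets the edge cones on the spokes, at distinct heights, with its ribbon along them.
Over each intersection point $x$ lie two points of $\tL^{\odd}$, with a common sign $\epsilon_x$.
In the ball $\widetilde{Sf}$, join each such pair by a diameter with vertical ribbon.
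This gives a tangle $D_f$ with the same ends as $\tL^{\odd}\cap\widetilde{Sf}$, so that
\[
\tL^{\odd}\cap\widetilde{Sf}=A^{k_f}D_f
\]
for a unique $k_f$.
Writing $u_x$ for the generator of the spoke containing $x$, set
\[
m_f(\tL)=A^{k_f}\prod_x u_x^{\epsilon_x},\qquad m(\tL)=\prod_f m_f(\tL)\in Q,
\]
where the first product is in order of decreasing height.
The diameters close up into a stack of loops $\gamma_c^{\epsilon_x}$, so
\begin{equation}\label{eq:jm}
[\tL^{\odd}]=j\bigl(m(\tL)\bigr).
\end{equation}

\begin{lem}\label{lem:local}
If $L\cap Sf$ is standard and $s$ is a state, then $m_f(\tL_s)=X_f(L,s)$.
\end{lem}

\begin{proof}
Exchanging the heights of two ends on different spokes changes $D_f$ and $\prod u_x^{\epsilon_x}$ by the same power of $A$.
So $m_f$ does not change when the ends slide along their spokes.

Take an innermost returning arc, and slide so that its ends are adjacent in height.
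Its two diameters are antiparallel and lie in the disk over its page.
A saddle move in this disk turns them into the two lifts of the arc.
Deleting the arc therefore leaves $k_f$ unchanged, and removes a factor $u_a^{\pm1}u_a^{\mp1}=1$ from the product.

When no returning arcs remain, take a biangle arc that is innermost in its page, and slide its ends to be the lowest ones.
The same saddle move applies.
Deleting the arc leaves $k_f$ unchanged and removes a factor $(u_au_{\bar a})^\mu$ on the right.

What remains is a stack of triangle arcs, which we treat one level at a time.
The odd lift of a triangle arc consists of two disjoint arcs in a hexagon.
It is the oriented smoothing of the crossing of the two diameters.
The power of $A^{1/2}$ that turns the crossing into its smoothing is the one that turns the ordered product of $u_a^\mu$ and $u_{a'}^\nu$ into $[u_a^\mu u_{a'}^\nu]$.
\end{proof}

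\begin{lem}\label{lem:j}
The map $j$ descends to $\cG$, and is injective on each graded piece of $\cG$.
The degree of $m(\tL)$ in $\Lambda/E$ depends only on the homology class of $\tL$ in $M$.
\end{lem}

\begin{proof}
Let $L$ be a small circle around the center of the facet dual to $e$, co-oriented outwards.
It consists of biangle arcs, so $m(\tL_s)=u^e$ by Lemma \ref{lem:local}.
Its odd lift is an unlink, so \eqref{eq:jm} gives $j(u^e)=[\emptyset]$.
As $j$ is $Q$-linear, it descends to $\cG$.

A graded piece of $\cG$ is spanned by some $u^n$.
The link $j(u^n)$ lies in a collar of $\partial M$, so it has zero intersection with $H_2(M)$.
By Theorem \ref{thm:prz} it is not torsion.

The degree of $m(\tL)$ is the signed count of the intersections of $\tL$ with the lifted edge cones.
In the interior of $M$, these cones are bounded by the lifted edges and the lifted vertex cones.
A small loop around one of them meets all adjacent cones with the same sign.
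Its degree is therefore $\pm e$ or $\pm(c+c'+c'')$, which vanishes in $\Lambda/E$.
\end{proof}

\begin{defn}
Let $\langle\tL\rangle\in\cG$ be the image of $m(\tL)$.
By \eqref{eq:jm} and Lemma \ref{lem:j}, it is the unique element of its degree such that $j\langle\tL\rangle=[\tL^{\odd}]$.
In particular it is unchanged by isotopies of $p\tL$ in $Y\setminus B$, so it is defined whenever $p$ embeds $\tL$.
\end{defn}

\subsection{The evaluation map}

\begin{prop}\label{prop:ev}
The formula $\tL\mapsto\langle\tL\rangle\otimes[p\tL]$ defines linear maps
\[
\ev^\circ:\Sk^\circ\to\cG\otimes\Sk^{\gl_1}_{-A}(Y),\qquad
\ev:\Sk^{\gl_1}_q(\tY)\to\SQGM_\cT(Y)\otimes\Sk^{\gl_1}_{-A}(Y).
\]
\end{prop}

\begin{proof}
A generic isotopy of $\tL$ off the branch locus projects to an isotopy, except at finitely many moments when two strands on opposite sheets pass each other.
These moves and the relations of $\Sk^\circ$ preserve the homology class of $\tL$.
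So if one of them multiplies $[\tL^{\odd}]$ by a scalar, it multiplies $\langle\tL\rangle$ by the same scalar.
The scalars are as follows.
\[
\begin{array}{l|c|c|c}
 & [\tL^{\odd}] & [p\tL] & \text{product}\\ \hline
\text{strands on opposite sheets pass} & A^{\mp2} & (-A)^{\pm2} & 1\\
\text{positive crossing, versus its smoothing} & A & -A & q\\
\text{positive half-twist} & A^{1/2} & (-A)^{1/2} & q^{1/2}\\
\text{unknot} & 1 & 1 & 1\\
\text{meridian of the branch locus} & A^{\mp1} & (-A)^{\pm1} & -1
\end{array}
\]
Indeed, each crossing or half-twist of $p\tL$ has two preimages in $\tL^{\odd}$.
They have the same sign as in $p\tL$, except at a crossing between opposite sheets, where exactly one strand has been reversed.
For the last row, a generic meridian projects to the closure of a two-strand braid with one crossing, and that crossing is between opposite sheets.
The last column shows that $\ev^\circ$ is well defined.

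The loop $\hat\gamma_c$ has degree $2c$, and $\hat\gamma_c^{\odd}$ consists of two parallel copies of $\gamma_c$.
Its projection is a simple curve on a small sphere around a barycenter, hence a split unknot with trivial framing.
Therefore
\begin{equation}\label{eq:gamma}
\ev^\circ(\hat\gamma_c^{\pm1}\cdot\tL)=u^{\pm2c}\,\ev^\circ(\tL).
\end{equation}
The operator in \eqref{eq:3term} thus becomes $\hat z_c^2+\hat z_{c'}^{-2}-1$, and $\ev^\circ$ descends to $\ev$.
\end{proof}

\subsection{The commutative square}

\begin{proof}[Proof of the first part of Theorem \ref{thm:A}]
For a flat link $L$ with any orientation, we have
\begin{equation}\label{eq:Tr}
\Tr[L]=\sum_s q^{t(s)}\langle\tL_s\rangle .
\end{equation}
For standard $L$ this is Proposition \ref{prop:trace} together with Lemma \ref{lem:local}, and both sides are unchanged by isotopies within the facets.
Now \eqref{eq:F}, \eqref{eq:proj} and \eqref{eq:Tr} give
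\[
\ev F[\vec L]=\sum_s q^{t(s)}\langle\tL_s\rangle\otimes[p\tL_s]=\Tr[L]\otimes[\vec L]=(\Tr\otimes\id)\,\pi[\vec L].
\]
Flat links span $\Sk_q^{\gl_2}(Y)$ by Lemma \ref{lem:flat}.
\end{proof}

\subsection{Naturality with respect to Pachner moves}
Let $\cT_2\to\cT_3$ be a 2-3 move in a bipyramid with apexes $N,S$ and equatorial vertices $i\in\mathbb Z/3$, numbered counterclockwise as seen from $N$.
The angle structures are assumed compatible: at each of the nine edges of the bipyramid, the total angle is the same in both triangulations.
Subscripts $2$ and $3$ refer to the triangulations.

The two spines and the two covers agree outside a ball $W$, a thin neighborhood of the binder dual to the inner face of $\cT_2$.
The first Pachner map
\[
\phi:\Sk^{\gl_1}_q(\tY_2)\to\Sk^{\gl_1}_q(\tY_3)
\]
represents a skein by links whose projections miss $W$, and regards them as links in $\tY_3$.

For the second, let $v_i,w_i\in\Lambda_2$ be the edge cones at $Ni$ and $Si$.
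Let $z_i\in\Lambda_3$ be the cone at the new edge $NS$ in the tetrahedron that omits $i$, so that the new edge is $e_0=z_1+z_2+z_3$.
For an edge $d$ of the bipyramid, let $d_2\in\Lambda_2$ and $d_3\in\Lambda_3$ be the sums of the edge cones at $d$ inside the bipyramid.
Requiring $\varphi(d_2)=d_3$ for the six edges through $N$ or $S$ gives
\[
\varphi(v_i)=z'_{i-1}+z''_{i+1},\qquad \varphi(w_i)=z''_{i-1}+z'_{i+1},
\]
and $\varphi$ is the identity on the other tetrahedra.
From $\omega(c',c)=1$ one reads off that these vectors are orthogonal to $e_0$ and have the same pairings as $v_i,w_i$.
Moreover,
\[
\sum_i\varphi(v_i)=\sum_i\varphi(w_i)=-e_0,\qquad \varphi(v_i+w_i)=z_i-e_0 .
\]
So $\varphi$ is a form-preserving map $\Lambda_2\to e_0^\perp/\mathbb Ze_0$, and $\varphi(d_2)=d_3$ holds for all nine edges.
In particular it takes edge vectors to edge vectors, and $u^n\mapsto u^{\varphi(n)}$ defines a map $\varphi:\cG_2\to\cG_3$.
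The induced map on the quantum gluing modules is the second Pachner map.

\begin{lem}\label{lem:pachner}
If $p\tL$ misses $W$, then $\langle\tL\rangle_3=\varphi\langle\tL\rangle_2$.
\end{lem}

\begin{proof}
By general position, $p\tL$ also misses thin neighborhoods of the five rays from $W$ to the vertices of the bipyramid.
Outside $W$ and these neighborhoods, we may take the edge cones at an edge $d$, in either triangulation, to be one or two close parallel copies of a single disk.
Isotope $p\tL$ to cross these disks along their spokes, and let $n_d$ be the signed number of crossings with the disk at $d$.

The suspensions of the inner faces then contain only biangle arcs, which run between parallel copies.
By Lemma \ref{lem:local} they contribute Weyl-ordered monomials with coefficient $1$.
Every other face suspension contains the same tangle for both triangulations.
Hence
\[
\langle\tL\rangle_2=A^k\,u^{\,n+\sum_d n_d d_2},\qquad
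\langle\tL\rangle_3=A^k\,u^{\,n+\sum_d n_d d_3},
\]
with the same $k$ and the same contribution $n$ from the other tetrahedra.
The claim follows from $\varphi(d_2)=d_3$.
\end{proof}

\begin{thm}\label{thm:pachner}
The squares \eqref{eq:square} for $\cT_2$ and $\cT_3$ are two faces of a commutative prism:
\[
\ev_3\circ\,\phi=(\varphi\otimes\id)\circ\ev_2,\qquad
\phi\circ F_2=F_3,\qquad
\varphi\circ\Tr_2=\Tr_3 .
\]
\end{thm}

\begin{proof}
The first identity is Lemma \ref{lem:pachner}, since $\phi$ does not change $p\tL$.
For the other two it suffices, by Lemma \ref{lem:flat}, to consider a flat link that misses $W$.
It has the same states and the same lifts in both spines.
It also has the same turning numbers, by \eqref{eq:turning} and the compatibility of the angles.
Now apply \eqref{eq:F} for $F$, and \eqref{eq:Tr} with Lemma \ref{lem:pachner} for $\Tr$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

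\subsection{Recovering the quantum trace map}
Under the hypothesis of Theorem \ref{thm:C}, the link $\vec L$ freely generates its graded piece of $\Sk^{\gl_1}_{-A}(Y)$, by Theorem \ref{thm:prz}.
The coefficient of $[\vec L]$ in $\ev F[\vec L]=\Tr[L]\otimes[\vec L]$ is therefore well defined and equals $\Tr[L]$.
This proves Theorem \ref{thm:C}.

\section{Compatibility for surfaces}\label{sec:2d}

Let $Y=\Sigma\times I$, where $\Sigma$ is an ideally triangulated punctured surface.
The spine is the dual graph times $I$.
It has no vertices, and it has one vertical spoke for each edge.
Here $M=\widetilde\Sigma\times I$, and $\cG=Q$ is the square-root Chekhov-Fock algebra, with one generator $\hat x_e$ for each edge.
The quantum trace of \cite{BW,Le} is computed by (U) and (T), with no power of $q$ in (T); this is the symmetric convention of \cite[Sec.~3]{PP1}.
Correspondingly, triangle arcs are horizontal and have turning number zero.

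Now $\cO$ is the quantum torus of $H_1(\widetilde\Sigma)$, with basis $x_\gamma$ represented by crossingless curves, and $j(\hat x_e)=x_{\gamma_e}$.
(In a self-folded triangle the two diameters of $\gamma_e$ cross. We smooth that crossing, which matches the Weyl ordering in the definition of $\hat x_e$.)
The algebra map $j$ is injective, because $\gamma_e$ crosses the lifts of $e$ twice with sign $+$ and crosses no other edge.
The proofs of Lemma \ref{lem:flat}, Proposition \ref{prop:trace}, Lemma \ref{lem:local} and Proposition \ref{prop:ev} apply, with the biangle arcs and the 3-term relations left out.
They give
\begin{equation}\label{eq:2d}
\ev[\tL]=j^{-1}[\tL^{\odd}]\otimes[p\tL],\qquad \ev F[\vec L]=\Tr[L]\otimes[\vec L].
\end{equation}
This $\ev$ respects stacking, so it is an algebra homomorphism.

We recall the maps in the conjecture of \cite[Sec.~9.2]{NY}, as formulated in \cite{PP2}.
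Let $\tL$ be a blackboard-framed link of class $\gamma$.
Let $w$ and $n$ be the signed numbers of crossings of $p\tL$ between equal and opposite sheets.
Put
\[
\rho[\tL]=(-1)^nq^{w}\,x_{\gamma-\sigma\gamma}\otimes x_{\gamma+\sigma\gamma},\qquad
F^{\even}[\vec L]=(-A)^{\mathrm{wr}(\vec L)}\,x_{p^{-1}\vec L},
\]
where $\mathrm{wr}$ is the writhe.
Let $F^{\odd}[L]$ be obtained from $(-A)^{-\mathrm{wr}(\vec L)}\rho F[\vec L]$ by replacing each monomial in the second tensor factor by $1$.

\begin{thm}\label{thm:NY}
We have $F^{\odd}=j\circ\Tr$ and $\rho\circ F=(F^{\odd}\otimes F^{\even})\circ\pi$.
In particular, $F^{\odd}$ is a well-defined algebra homomorphism.
\end{thm}

\begin{proof}
The writhe of $\tL^{\odd}$ is $2w-2n$, and that of $p\tL$ is $w+n$.
Hence
\[
(j\otimes F^{\even})\ev[\tL]=A^{w-n}(-A)^{w+n}\,x_{\gamma-\sigma\gamma}\otimes x_{\gamma+\sigma\gamma}=\rho[\tL].
\]
By \eqref{eq:2d}, $\rho F[\vec L]=j\Tr[L]\otimes F^{\even}[\vec L]$, which gives both identities.
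\end{proof}

\appendix
\section{Well-definedness of the given maps}\label{sec:app}

We use the following \emph{calibration} principle.
In the part of $M$ over a ball in $Y$, homologous links are proportional modulo the relations of $\Sk^\circ$.
Their images under $\ev^\circ$ are not torsion, by Lemma \ref{lem:j} and Theorem \ref{thm:prz}.
So the constant of proportionality can be read off from $\ev^\circ$.
For example, $u^{2c'}u^{2c}=A^2u^{-2c''}$ and \eqref{eq:gamma} give
\begin{equation}\label{eq:torus}
\hat\gamma_{c'}\hat\gamma_c=-q\,\hat\gamma_{c''}^{-1}.
\end{equation}
The same principle applies to tangles, after closing them up by a common arc.
Neither $\ev^\circ$ nor Lemma \ref{lem:pachner} depends on anything checked below.

\subsection{The maps $\pi$ and $F$}
For tangles in a small ball, both maps compute the $U_q(\gl_2)$ tangle invariant, so they respect its local relations.
For $\pi$, this is the standard fact that the $\gl_2$ braiding is the Kauffman bracket braiding times $-A$.
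For $F$, it is the state sum model of \cite[Sec.~2]{NY}.

Invariance of $F$ under isotopies away from the vertices of $P$ is proved in \cite[Sec.~7]{NY}.
It remains to move a strand across a vertex.
The three corners $c,c',c''$ around a vertex cone form a disk with total angle $2\pi$.
Compare a small flat arc in the corner $c$ with a flat arc that has the same ends and circles the vertex through $c'$ and $c''$.
Their direct lifts are isotopic and have equal turning numbers.

The second arc has three more lifts $\alpha_1,\alpha_2,\alpha_3$, each with one detour.
Their signs at $(c',c'')$ are $(+,+)$, $(-,+)$ and $(-,-)$.
By \eqref{eq:turning}, their weights are in the ratio $q^{\theta_{c'}/\pi-1}:1:q^{1-\theta_{c''}/\pi}$.
The three triangle arcs of $\alpha_2$ have the monomials
\[
[u_c^{-1}u_{c'}^{-1}],\qquad [u_{c'}^{-1}u_{c''}],\qquad [u_{c''}u_c].
\]
Multiplying their product on the left by $u^{2c'}$ gives $A^{-2}$ times the product for $\alpha_1$.
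Multiplying by $u^{-2c''}$ gives $A^{2}$ times the product for $\alpha_3$.
By calibration, $\alpha_1=-q\,\hat\gamma_{c'}\alpha_2$ and $\alpha_3=-q^{-1}\hat\gamma_{c''}^{-1}\alpha_2$.
The weighted sum of the three lifts is thus a multiple of
\[
\bigl(1-q^{\theta_{c'}/\pi}\hat\gamma_{c'}-q^{-\theta_{c''}/\pi}\hat\gamma_{c''}^{-1}\bigr)\alpha_2,
\]
which vanishes by \eqref{eq:3term}.

\subsection{The Pachner maps}
One identity serves for both maps; it is the computation of \cite[Lem.~4.1]{GY2}, also used in \cite{PP2}.
Let $Z_c$ denote either $\hat z_c^2$ or $q^{\theta_c/\pi}\hat\gamma_c$, and put $\mathcal L_c=Z_c+Z_{c'}^{-1}-1$.
In both cases different tetrahedra commute, and $Z_{c'}Z_c=-q^2Z_{c''}^{-1}$ by \eqref{eq:torus} and the line before it.
Write $Z_i,Z_i',Z_i''$ for the cones $z_i,z_i',z_i''$.
Expanding the right-hand side gives
\begin{equation}\label{eq:pentagon}
Z_3'Z_2''+(Z_1'Z_3'')^{-1}-1
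=\mathcal L_{z_2''}Z_3'+\mathcal L_{z_1}(Z_3'')^{-1}+\mathcal L_{z_3'}
+Z_2^{-1}Z_3'\,(q^{-2}Z_1Z_2Z_3-1).
\end{equation}
By the rotational symmetries of the bipyramid, it is enough to treat the relation $\mathcal L_{v_1}$.

For $\varphi$, the left side of \eqref{eq:pentagon} is the image of $\mathcal L_{v_1}$.
The last factor is $u^{2e_0}-1$, which annihilates the image of $\cG_2$.
So $\varphi$ descends to the quotients \eqref{eq:sqgm}.

For $\phi$, links, isotopies and the $\gl_1$-relations can be pushed off $W$, because $W$ is a neighborhood of an arc in $B$.
There remain the sign relation at the inner binder and the 3-term relations at its ends.
These can be drawn on the surface $p^{-1}(\partial W)$.
The meridian of the inner binder bounds a subsurface there containing three branch points, so it equals $(-1)^3$ in $\tY_3$.

Over $W$ in $\tY_3$, the loop $\hat\gamma_{v_i}$ is homologous to $\hat\gamma_{z'_{i-1}}\hat\gamma_{z''_{i+1}}$, and $\hat\gamma_{z_1}\hat\gamma_{z_2}\hat\gamma_{z_3}$ is null-homologous.
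The homologies are the preimages of the facets dual to $Ni$ and to $NS$.
By Lemma \ref{lem:pachner}, \eqref{eq:gamma} and calibration, the constants of proportionality are $1$, for either orientation of the loops.
Now apply \eqref{eq:pentagon} to the empty skein over $W$.
The left side is the image of $\mathcal L_{v_1}$, the last term vanishes, and the other terms are 3-term relations of $\tY_3$.
So $\phi$ is well defined.

\end{document}
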